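\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\bG}{\mathbf G}
\newcommand{\bA}{\mathbf A}

\title[Odd cycles in many colors]{On the restricted size Ramsey number\\ of odd cycles in many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $k\ge2$, put $q=2^{k-1}$, and let $n$ be large and odd. We show that the $k$-color restricted size Ramsey number of $C_n$ equals
$$\tfrac12\big(q(n-1)+1\big)\big((q-1)(n-1)+2\big).$$
The same argument gives the exact Ramsey number of $k$ such cycles against any connected bipartite graph of small linear order. It also shows that, for $1/n\ll p\ll1$, the random graph $G(N,p)$ becomes $k$-Ramsey for $C_n$ when $N$ exceeds the Ramsey number by $(1+o(1))\ln(q!)/p$.
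\end{abstract}

\maketitle

\section{Introduction}

Let $G\to(H_1,\dots,H_k)$ mean that, however the edges of $G$ are given colors $1,\dots,k$, some $H_i$ appears in color $i$. The Ramsey number $r(H_1,\dots,H_k)$ is the least order of such a graph $G$. The restricted size Ramsey number $r^*(H_1,\dots,H_k)$ is the least number of edges among such graphs of this least order. When every $H_i$ is the cycle $C_n$ we write $G\to(C_n)_k$, $r_k(C_n)$ and $r^*_k(C_n)$. Throughout, $k\ge2$ is fixed, $q=2^{k-1}$, and $n$ is odd.

A conjecture attributed to Bondy and Erd\H{o}s~\cite{BE} says that
$$r_k(C_n)=q(n-1)+1 .$$
The case $k=2$ is due to Rosta~\cite{R} and to Faudree and Schelp~\cite{FS}. For $k=3$ it was proved asymptotically by {\L}uczak~\cite{L}, and for large $n$ by Kohayakawa, Simonovits and Skokan~\cite{KSS}. Jenssen and Skokan~\cite{JS} proved it for every $k$ and all large $n$, while Day and Johnson~\cite{DJ} showed that it fails when $n$ is small compared with $k$.

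For host graphs other than the complete one, precise results have mostly concerned two colors. {\L}uczak, Polcyn and Rahimi~\cite{LPR} determined $r^*(C_n,C_\ell)$ for large $n$ and odd $\ell\le n$. Ara\'ujo, Pavez-Sign\'e and Sanhueza-Matamala~\cite{APS}, improving on Letzter~\cite{Let} and on Krivelevich, Kronenberg and Mond~\cite{KKM}, proved that for some constant $C$, if $p\ge C/n$ and $N\ge r_2(C_n)+C/p$, then a.a.s.\ $G(N,p)\to(C_n)_2$. To our knowledge, neither $r^*_k(C_n)$ nor a result for random graphs with a sublinear surplus of vertices was known for any $k\ge3$. We settle both problems for long odd cycles and every $k$.

\begin{theorem}\label{thm:size}
For every sufficiently large odd $n$,
$$r^*_k(C_n)=\tfrac12\big(q(n-1)+1\big)\big((q-1)(n-1)+2\big).$$
\end{theorem}

The proof uses very little of the pseudorandomness of the host graph, and so it yields two further theorems. In the first one, the missing edges of the host form an extra color. Taking $H=K_2$ gives back the value found in~\cite{JS}.

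\begin{theorem}\label{thm:bip}
There is $\eta>0$ such that the following holds for every sufficiently large odd $n$. If $H$ is a connected bipartite graph with at most $\eta n$ vertices, whose smaller class has $b\ge1$ vertices, then
$$r(\underbrace{C_n,\dots,C_n}_{k},H)=q(n+b-2)+1 .$$
\end{theorem}

\begin{theorem}\label{thm:random}
For every $0<\eps<1$ there is $C_0$ such that a.a.s., as $n\to\infty$ through odd values,
\begin{enumerate}
\item[(i)] $G(N,p)\to(C_n)_k$, if $p\ge C_0/n$ and $N\ge q(n-1)+(1+\eps)\ln(q!)/p$;
\item[(ii)] $G(N,p)\not\to(C_n)_k$, if $C_0/n\le p\le1/C_0$ and $N\le q(n-1)+(1-\eps)\ln(q!)/p$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:main} we deduce Theorem~\ref{thm:size} from two lemmas on colorings without a monochromatic $C_n$. The host graph is built in Section~\ref{sec:host}, and the two lemmas are proved in Sections~\ref{sec:stab} and~\ref{sec:exact}. Section~\ref{sec:other} contains the proofs of Theorems~\ref{thm:bip} and~\ref{thm:random}.

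A few comments are in order. The plan of the proof comes from~\cite{LPR}. One takes a pseudorandom regular host whose degree just excludes the obvious obstruction, finds the rough shape of a bad coloring from a reduced graph, and uses codegrees to see that at most one vertex behaves badly. With more colors there are many extremal colorings, indexed by perfect matchings of the $k$-cube. We use their description from~\cite{JS}, together with the idea of encoding vertices by subcubes. The new steps are a transfer of this description to all graphs without large bipartite holes, and a parity argument in the cube which deals with the last vertex.

Theorem~\ref{thm:bip} is a multicolor counterpart of the Ramsey goodness of cycles against bipartite graphs~\cite{PS,HHKL}. Robustness of a similar kind was established for matchings by Keevash and Michaeli~\cite{KM}. We do not treat even cycles.

\section{Proof of Theorem~\ref{thm:size}}\label{sec:main}

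All our lower bounds come from the following well-known coloring.

\begin{fact}\label{f:lower}
If $V(G)$ can be split into $q$ parts, none of which contains $C_n$, then $G\not\to(C_n)_k$.
\end{fact}

\begin{proof}
Index the parts by $\{0,1\}^{k-1}$. Use color $k$ inside the parts, and color an edge between two parts by the first coordinate in which their indices differ. Every color other than $k$ forms a bipartite graph.
\end{proof}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$m$-joined} if there is an edge between any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|,|Y'|\ge m$. A graph is $m$-joined if every pair of disjoint vertex sets is.

We write an edge of the cube $Q_k$ as a word $\tau\in\{0,1,*\}^k$ with a single star, and denote the position of the star by $c(\tau)$. Let
$$D(\tau,\sigma)=\big\{i:\{\tau_i,\sigma_i\}=\{0,1\}\big\}.$$
Two edges are disjoint exactly when $D(\tau,\sigma)\ne\emptyset$, and $c(\tau)\notin D(\tau,\sigma)$. A perfect matching $\cM$ of $Q_k$ has $q$ edges.

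For $\tau\in\cM$ and $i\ne c(\tau)$, flip the $i$th coordinate of one end of $\tau$, and let $\tau^i$ be the edge of $\cM$ which covers the resulting point. Then
\begin{equation}\label{eq:partner}
D(\tau,\tau^i)=\{i\}.
\end{equation}

Our first lemma gives the rough shape of a coloring with no monochromatic $C_n$.

\begin{lemma}\label{l:stab}
For every $\gamma>0$ there is $0<\eta\le\gamma$ such that the following holds for large odd $n$. Let $G$ be an $\eta n$-joined graph on $N$ vertices, $|N-qn|\le\eta n$, colored with $k$ colors without a monochromatic $C_n$. Then there are a perfect matching $\cM$ of $Q_k$ and disjoint sets $V_\tau$, $\tau\in\cM$, each of size at least $(1-\gamma)n$, such that for all $\tau\neq\sigma$ the pair $(V_\tau,V_\sigma)$ is $\gamma n$-joined by the edges with colors in $D(\tau,\sigma)$.
\end{lemma}

The second lemma turns this into information about every vertex.

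\begin{lemma}\label{l:exact}
In the setting of Lemma~\ref{l:stab}, let $\gamma$ be small enough and put $\beta=3q^2\gamma$. Then there are a partition of $V(G)$ into sets $W_\tau$, $\tau\in\cM$, and subsets $U_\tau\subseteq W_\tau$, such that for every $\tau\in\cM$:
\begin{enumerate}
\item[(a)] $(1-\beta)n\le|U_\tau|\le|W_\tau|\le(1+\beta)n$;
\item[(b)] every edge with one end in $U_\tau$ and the other in $W_\tau$ has color $c(\tau)$;
\item[(c)] if $vw$ is an edge and, for every $\sigma\ne\tau$, each of $v,w$ sends to $U_\sigma$ at least three edges whose color is not $c(\sigma)$, then $vw$ has color $c(\tau)$.
\end{enumerate}
\end{lemma}

Let $F_\tau$ be the graph of color $c(\tau)$ on $W_\tau$. A subset of $W_\tau$ of size at least $3\beta n$ has at least $\beta n\ge\eta n$ vertices in $U_\tau$. So, by (b),
\begin{equation}\label{eq:F}
F_\tau\text{ is $3\beta n$-joined.}
\end{equation}

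\begin{proof}[Proof of Theorem~\ref{thm:size}]
Put $N=q(n-1)+1=r_k(C_n)$. A graph on $N$ vertices with fewer edges than claimed has a vertex $v$ of degree at most $(q-1)(n-1)+1$, and hence with at least $n-2$ non-neighbors. Form one part from $v$, $n-2$ of its non-neighbors and one more vertex, and split the rest into $q-1$ parts of size $n-1$. No part contains $C_n$, so Fact~\ref{f:lower} gives the lower bound.

For the upper bound let $G$ be the graph from Lemma~\ref{l:host} below. It has $N$ vertices and is $n^{0.7}$-joined. Each vertex has exactly $n-3$ non-neighbors, so $G$ has the claimed number of edges. Any two vertices have $n/q+o(n)$ common non-neighbors. Suppose that $G$ is colored without a monochromatic $C_n$, and apply Lemmas~\ref{l:stab} and~\ref{l:exact} with $\gamma$ so small that $\beta\le1/(100q)$.

Call a vertex \emph{poor for $\tau$} if it has fewer than $20\beta n$ neighbors in $U_\tau$. All but at most $22\beta n$ of its non-neighbors then lie in $U_\tau$, so it is poor for only one $\tau$. Two vertices poor for the same $\tau$ have at least $(1-42\beta)n$ common non-neighbors. Two vertices poor for different edges of $\cM$ have at most $44\beta n$. Both are impossible, so there is at most one poor vertex. Let $W^-_\tau$ be $W_\tau$ with this vertex removed, if it lies there.

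Take any $W\subseteq W^-_\tau$ with $|W|\ge n-1$. By (a) and (b), $F_\tau[W]$ has minimum degree at least $18\beta n$. By \eqref{eq:F}, its independence number is below $7\beta n$, and it stays connected after the removal of fewer than $10\beta n$ vertices. A graph whose connectivity exceeds its independence number is Hamilton-connected~\cite{CE}, so $F_\tau[W]$ is Hamilton-connected.

It follows that $|W_\tau^-|\le n-1$ for all $\tau$. Hence a poor vertex $v$ exists and $|W^-_\tau|=n-1$ for all $\tau$. It also follows that a vertex outside $W^-_\tau$ sends at most one edge of color $c(\tau)$ to $W^-_\tau$.

Let $v$ be poor for $\tau$. It has only $n-3$ non-neighbors, so it has at least two neighbors in $W^-_\tau$. One of them, say $w$, is joined to $v$ in a color other than $c(\tau)$. For $\sigma\ne\tau$, both $v$ and $w$ lie outside $W_\sigma^-$ and have at least $20\beta n$ neighbors in $U_\sigma$. So each of them sends to $U_\sigma$ at least $20\beta n-2\ge3$ edges whose color is not $c(\sigma)$. This contradicts (c).
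\end{proof}

\section{The host graph}\label{sec:host}

In~\cite{LPR} the host is obtained by repairing the degrees of a binomial random graph. Since $n$ is odd here, a random Cayley graph will do.

\begin{lemma}\label{l:host}
For large odd $n$ there is an $n^{0.7}$-joined graph on $N=q(n-1)+1$ vertices in which every vertex has exactly $n-3$ non-neighbors, and the number of common non-neighbors of any two vertices differs from $n/q$ by at most $n^{0.6}$.
\end{lemma}

\begin{proof}
The nonzero elements of $\mathbb Z_N$ form $(N-1)/2$ pairs $\{x,-x\}$. Choose $(n-3)/2$ of these pairs uniformly at random and let $S$ be their union. Join distinct $u,v\in\mathbb Z_N$ when $u-v\notin S$.

The number of common non-neighbors of $u$ and $v$ is $|S\cap(S+u-v)|$. Its expectation is $n/q+O(1)$, and exchanging one chosen pair for another changes it by at most $8$. By the Azuma--Hoeffding inequality it is within $n^{0.6}$ of $n/q$ with probability $1-e^{-\Omega(n^{0.2})}$. So some $S$ works for all $u\neq v$.

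Suppose that $X,Y$ are disjoint sets of size $m$ with no edge between them. Let $g(y)$ be the number of non-neighbors of $y$ in $X$. The mean of $g$ is $\mu=m(n-3)/N\le m/2$, and $g=m$ on $Y$. Therefore
$$\frac{m^3}{4}\le\sum_y\big(g(y)-\mu\big)^2\le mn+m^2\Big(\frac nq+n^{0.6}\Big)-N\mu^2\le mn+2m^2n^{0.6},$$
and so $m=O(n^{0.6})$.
\end{proof}

\section{Proof of Lemma~\ref{l:stab}}\label{sec:stab}

We begin with paths in joined pairs. The arguments are of a standard kind, see~\cite{BKS,FP,KKM}. A \emph{fan} of height $h$ at a vertex $u$ is a sequence of disjoint sets $L_0=\{u\},L_1,\dots,L_h$, called levels, such that every vertex of $L_j$, $j\ge1$, has a neighbor in $L_{j-1}$. Its last level is the \emph{rim}. Each vertex of the rim is joined to $u$ by a path of length $h$ inside the fan.

\begin{lemma}\label{l:pair}
Let $m$ be a positive integer and let $h$ be the least even integer with $2^h\ge m$. In every $m$-joined pair $(X,Y)$ with $|X|,|Y|\ge50m$ one can declare all but fewer than $m$ vertices of $X$ to be \emph{roots}, so that the following holds.
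\begin{enumerate}
\item[(i)] Take at most four distinct vertices of a graph, each a root of some such pair, and at most two further vertices. Then there are disjoint fans of height $h$ at these roots which avoid the further vertices. Each fan has at most $4m$ vertices and lies in its own pair, and its rim consists of $m$ vertices of the first set of this pair.
\item[(ii)] Let $B$ be a vertex set, let $L,L'\subseteq X\cap B$ be disjoint sets of size $m$, and put $x=\min\{|X\setminus B|,|Y\setminus B|\}$. For every even $\ell$ with $2\le\ell\le2x-10m$ there is a path of length $\ell$ from $L$ to $L'$ whose inner vertices lie in $(X\cup Y)\setminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use only the edges between $X$ and $Y$. Choose a maximal pair of sets $Z_X\subseteq X$ and $Z_Y\subseteq Y$, each of size at most $2m$, such that
$$|N(Z_X)\setminus Z_Y|\le20|Z_X|\quad\text{and}\quad|N(Z_Y)\setminus Z_X|\le20|Z_Y|.$$
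If $|Z_X|\ge m$, then $|N(Z_X)\setminus Z_Y|>|Y|-3m>40m$, which is impossible. So $|Z_X|<m$, and likewise $|Z_Y|<m$. By maximality, every set $S$ of at most $m$ vertices in one of $X\setminus Z_X$, $Y\setminus Z_Y$ has at least $20|S|$ neighbors in the other. The roots are the vertices of $X\setminus Z_X$.

For (i), grow all the fans together, each inside the corresponding sets $X\setminus Z_X$ and $Y\setminus Z_Y$, giving level $j$ the size $a_j=\min\{2^j,m\}$. For $j<h$, the levels $0,\dots,j+1$ of one fan have at most $4a_j$ vertices in total. Level $j$ has at least $20a_j\ge16a_j+2$ neighbors, so level $j+1$ can always be chosen.

For (ii), take subsets of size $x$ in $X\setminus B$ and $Y\setminus B$, and run depth-first search on the bipartite graph between them. At some moment the set $S$ of finished vertices and the set $T$ of unvisited vertices have the same size. There is no edge between $S$ and $T$. The other vertices form a path $P$ of even order, so $|S\cap X|=|T\cap Y|$ and $|S\cap Y|=|T\cap X|$. Both numbers are below $m$, and thus $P$ has more than $2x-4m$ vertices.

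At least $3m$ subpaths of $P$ of length $\ell-2$ begin and end in $Y$. Fewer than $m$ of them begin at a vertex with no neighbor in $L$, and fewer than $m$ end at a vertex with no neighbor in $L'$. Any other one extends to the required path.
\end{proof}

Our graphs may be sparse and uneven, so we use a version of Szemer\'edi's Regularity Lemma which does not mention densities.

\begin{lemma}\label{l:reg}
For every $0<\eps<1/2$ there is $S$ with the following property. Every $k$-colored graph of large order $N$ has $s$ disjoint vertex sets (clusters) of the same size $M$, where $1/\eps\le s\le S$ and $sM\ge(1-\eps)N$, such that all but at most $\eps s^2$ pairs of clusters are $\eps M$-joined in every color which occurs between them.
\end{lemma}

\begin{proof}
Start with any $\lceil1/\eps\rceil$ clusters of equal size, as large as possible. Give an ordered pair of vertices the value $0$ if one of them lies in no cluster, and the value $k$ if they lie in the same cluster. Otherwise its value is the number of colors occurring between their clusters. The sum $\Phi$ of all values is at most $kN^2$.

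Suppose that more than $\eps s^2$ pairs of clusters violate the assertion. For each of them choose a color which occurs in the pair, and two subsets of size at least $\eps M$ with no edge of this color between them. These subsets cut each cluster into at most $2^s$ atoms. Put $\rho=\eps^4/(8k)$, and cut the atoms into new clusters of size $\lfloor\rho2^{-s}M\rfloor$, discarding the remainders. At most $\rho N$ vertices are lost.

No value increases, and the value of every pair of vertices between two chosen subsets decreases. As long as $sM\ge N/2$, the sum $\Phi$ therefore drops by at least $\eps^3N^2/2$. So the process stops after at most $2k/\eps^3$ rounds, having discarded fewer than $\eps N$ vertices.
\end{proof}

We also need the stability theorem of Jenssen and Skokan, in the following form.

\begin{theorem}[\cite{JS}]\label{thm:JS}
For every $\xi>0$ there is $\delta_0>0$ such that the following holds for large odd $n$. Let a complete graph on at least $(q-\delta_0)n$ vertices be $k$-colored without a monochromatic $C_n$. Then there are a perfect matching $\cM$ of $Q_k$ and a partition of the vertices into sets $A_\tau$, $\tau\in\cM$, with $\big||A_\tau|-n\big|\le\xi n$, such that all but at most $\xi n^2$ edges obey these rules: an edge inside $A_\tau$ has color $c(\tau)$, and an edge between $A_\tau$ and $A_\sigma$ has a color in $D(\tau,\sigma)$.
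\end{theorem}

\begin{proof}[Proof of Lemma~\ref{l:stab}]
Choose constants
$$1/n\ll\eta\ll\eps\ll1/t\ll\delta\ll\xi\ll\gamma,1/k ,$$
where $t$ is an integer. Apply Lemma~\ref{l:reg} and put $m=\lceil\eps M\rceil$. Since $M\ge\eta n$, there is an edge between any two clusters. We define a colored graph $\bG$ whose vertices are the $s$ clusters. If a pair of clusters is $m$-joined in some color, we join them in $\bG$ in one such color. Then $\bG$ misses at most $\eps s^2$ pairs.

The first step is a form of the connected matching argument of {\L}uczak~\cite{L}.

\begin{claim}\label{cl:match}
Every non-bipartite monochromatic component $\mathbf K$ of $\bG$ has fractional matching number at most $(1+\delta)s/(2q)$.
\end{claim}

\begin{proof}
Suppose not. A maximum fractional matching can be taken with weights $0,\frac12,1$. So we can list $g$ edges of $\mathbf K$, with repetitions, so that each cluster is used at most twice, $g$ is odd, and $(1+\delta)s/q-1\le g\le s$.

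Set aside a reserve of $5m$ vertices in each cluster, and take two halves of size $x=\lfloor(M-5m)/2\rfloor$ from the rest. The listed edges give disjoint pairs of halves $(X_1,Y_1),\dots,(X_g,Y_g)$, each $m$-joined in the color of $\mathbf K$. We work in this color, and read the indices cyclically.

For each $j$ in turn, take a shortest odd walk in $\mathbf K$ from the cluster of $X_j$ to the cluster of $X_{j+1}$. It visits each cluster at most twice. Start with $m$ unused roots of $X_j$. In the reserve of each inner cluster of the walk choose $m$ new vertices, each having a neighbor in the preceding set. This is possible because fewer than $m$ vertices of the reserve have no such neighbor, at most $m$ were chosen at an earlier visit, and at most $2s$ lie on earlier paths. The last set has a neighbor among the unused roots of $X_{j+1}$. Tracing back, we get a path of odd length from a root of $X_j$ to a root of $X_{j+1}$, and we keep only this path.

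We obtain $g$ disjoint paths whose total length is odd and at most $2s^2$. Each $X_j$ contains two of their ends. By Lemma~\ref{l:pair}(i) and (ii), these two ends can be joined inside $(X_j,Y_j)$ by a path of any even length between $2h+2$ and $2x-26m$, where $h=O(\log n)$. Since
$$g(2x-26m)\ge(1+\delta-q\eps)\frac sq\,(1-36\eps)M\ge n ,$$
the lengths can be chosen to give a monochromatic $C_n$, a contradiction.
\end{proof}

By linear programming duality, each such component $\mathbf K$ has a function $f_{\mathbf K}\colon V(\bG)\to[0,1]$ with mean at most $(1+\delta)/(2q)$, such that $f_{\mathbf K}(a)+f_{\mathbf K}(b)\ge1$ for every edge $ab$ of $\mathbf K$.

Fix a bipartition, with sides $0$ and $1$, of every bipartite monochromatic component of $\bG$. The \emph{profile} of a cluster is the word in $\{0,1,*\}^k$ whose $i$th letter is its side in color $i$, or $*$ if its component in color $i$ is not bipartite. The ends of an edge of color $i$ have $i$th letters $0$ and $1$, or both have $*$.

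Theorem~\ref{thm:JS} concerns complete graphs, so we pass to a sample. Choose clusters $a_1,\dots,a_t$ independently and uniformly at random. With positive probability:
\begin{enumerate}
\item[(1)] they are distinct and pairwise adjacent in $\bG$;
\item[(2)] the frequency of each profile in the sample is within $\delta$ of its frequency in $\bG$;
\item[(3)] $\sum_jf_{\mathbf K}(a_j)\le(1+2\delta)t/(2q)$ for every non-bipartite monochromatic component $\mathbf K$ which meets the sample.
\end{enumerate}
Indeed, (1) fails with probability at most $2t^2\eps$, and (2) follows from Hoeffding's inequality. For (3), fix an index $j$ and a color, and condition on $a_j$. This determines $\mathbf K$, and Hoeffding's inequality applies to the other $t-1$ clusters. A union bound over the $kt$ choices gives (3).

Let $n'$ be the least odd integer greater than $(1+2\delta)t/q$. The values of $f_{\mathbf K}$ on a cycle of length $n'$ in $\mathbf K$ sum to at least $n'/2$. So, by (3), the sample has no monochromatic $C_{n'}$. As $t\ge(q-3q\delta)n'$, Theorem~\ref{thm:JS} gives a perfect matching $\cM'$ and sets $A_\tau$, $\tau\in\cM'$. Delete from these sets all vertices which meet more than $\sqrt\xi n'$ edges breaking the rules. Each $A_\tau$ keeps at least $(1-3\sqrt\xi)n'$ vertices.

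Fix $\tau\in\cM'$. In color $c(\tau)$ the set $A_\tau$ is connected and contains a triangle, so all its profiles have $*$ in position $c(\tau)$. Now let $i\ne c(\tau)$. By \eqref{eq:partner}, any two vertices of $A_\tau$ have a common neighbor of color $i$ in $A_{\tau^i}$, and there is a matching of color $i$ with more than $n'/2$ edges between these two sets. By (3), the component of color $i$ containing $A_\tau$ is therefore bipartite, and $A_\tau$ lies on one side of it.

Hence all vertices of $A_\tau$ have the same profile, and it is an edge of $Q_k$ with its star in position $c(\tau)$. For $\sigma\ne\tau$ there is an edge between $A_\tau$ and $A_\sigma$ of some color $i\in D(\tau,\sigma)$, and so the two profiles have $i$th letters $0$ and $1$. Thus these $q$ profiles form a perfect matching $\cM$ of $Q_k$.

For $\tau\in\cM$, let $\mathbf C_\tau$ be the set of clusters with profile $\tau$ which have at most $\sqrt\eps s$ non-neighbors in $\bG$. By (2),
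$$|\mathbf C_\tau|\ge(1-5\sqrt\xi)s/q .$$
All edges of $\bG$ inside $\mathbf C_\tau$ have color $c(\tau)$. By Dirac's theorem they form a connected graph with a matching of at least $0.4s/q$ edges. Suppose that an edge between $\mathbf C_\tau$ and $\mathbf C_\sigma$ has a color $i\notin D(\tau,\sigma)$. Then $\tau_i=\sigma_i=*$, so a non-bipartite component of color $i$ contains a matching of $0.8s/q$ edges. This contradicts Claim~\ref{cl:match}.

Let $V_\tau$ be the union of the clusters in $\mathbf C_\tau$, so that $|V_\tau|\ge(1-\gamma)n$. Let $X\subseteq V_\tau$ and $Y\subseteq V_\sigma$ have at least $\gamma n$ vertices each, where $\tau\ne\sigma$. Each of them meets at least $\gamma s/(2q)>\sqrt\eps s$ clusters in $m$ or more vertices. Two such clusters, one for $X$ and one for $Y$, are adjacent in $\bG$. This gives an edge between $X$ and $Y$ with a color in $D(\tau,\sigma)$.
\end{proof}

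\section{Proof of Lemma~\ref{l:exact}}\label{sec:exact}

Put $m=\lceil\gamma n\rceil$. By \eqref{eq:partner}, for $i\ne c(\tau)$ the pair $(V_\tau,V_{\tau^i})$ is $m$-joined in color $i$. Let $U^0_\tau$ consist of the vertices of $V_\tau$ which are roots of all these $k-1$ pairs, each taken in its own color. Then $|V_\tau\setminus U^0_\tau|\le(k-1)m$. An edge from a vertex $v$ to $U^0_\tau$ is \emph{wrong} if its color is not $c(\tau)$.

For $\tau\ne\sigma$, a maximal matching between $V_\tau$ and $V_\sigma$ with colors in $D(\tau,\sigma)$ has at least $n/2$ edges. So we may fix a color $c(\tau,\sigma)\in D(\tau,\sigma)$ and a matching of this color with at least $n/(2k)$ edges between the two sets.

We compress the coloring into a small complete graph. Let $\cM'\subseteq\cM$, and let $P$ consist of one vertex of $G$ or of two adjacent ones. Suppose that for all $v\in P$ and $\tau\in\cM'$ we have chosen a wrong edge from $v$ to a vertex $u(v,\tau)\in U^0_\tau$, and that the vertices $u(v,\tau)$ are distinct and lie outside $P$. Let $\bA$ be the complete graph on $\cM'\cup P$, colored as follows. The pair $\tau\sigma$ gets the color $c(\tau,\sigma)$, the pair $v\tau$ gets the color of the chosen edge, and the pair inside $P$, if there is one, keeps its color from $G$. Note that $\tau$ meets no edge of color $c(\tau)$ in $\bA$.

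\begin{claim}\label{cl:bip}
Every color forms a bipartite graph in $\bA$.
\end{claim}

\begin{proof}
Suppose that $\bA$ has an odd cycle of color $i$. From now on we use only edges of this color. An edge $\tau\sigma$ satisfies $\{\tau_i,\sigma_i\}=\{0,1\}$, so the cycle meets $P$. Removing $P$ from it leaves one or two paths in $\cM'$. Each such path $\tau_1\dots\tau_l$, where possibly $l=1$, is attached to $P$ through two distinct roots $u\in U^0_{\tau_1}$ and $u'\in U^0_{\tau_l}$. By Lemma~\ref{l:pair}(i) we can grow disjoint fans of even height $h=O(\log n)$ at all these roots, avoiding $P$.

We now prolong the fan at $u'$ until its rim lies in $V_{\tau_1}$. Suppose that the rim lies in $V_\sigma$, and that $\sigma'$ comes next on the way from $\tau_l$ to $\tau_1$. Add three levels of $m$ unused vertices each. The first lies in $V_{\sigma^i}$. The second lies in $V_\sigma$, and consists of ends of edges of the fixed matching between $V_\sigma$ and $V_{\sigma'}$ whose other ends are unused too. The third consists of these other ends. The first two levels exist because $(V_\sigma,V_{\sigma^i})$ is $m$-joined, and because only $O(qm)$ vertices are ever used, which is much less than $n/(2k)$.

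The rims of the fans at $u$ and $u'$ are now disjoint subsets of $V_{\tau_1}$. Apply Lemma~\ref{l:pair}(ii) to $(V_{\tau_1},V_{\tau_1^i})$, with $B$ the set of all vertices used so far. For any even $\ell$ with $2\le\ell\le n$ it gives a path from $u$ to $u'$ of length $2h+3(l-1)+\ell$. This length has the same parity as $l-1$, the length of $\tau_1\dots\tau_l$.

If there are two paths in $\cM'$, we close the first one with $\ell=2$. The cycle that we are building has odd length whichever even $\ell$ is used for the last path. So we can choose this $\ell$ to get a copy of $C_n$ in color $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:exact}]
Given $\bA$, choose a bipartition in each color. This assigns a point of $Q_k$ to every vertex of $\bA$. For $\tau\in\cM'$, replace the letter in position $c(\tau)$ by a star, obtaining an edge of $Q_k$. Any two vertices of $\bA$ are joined in a color in which one has the letter $0$ and the other has $1$. So the edges and points assigned to $\cM'\cup P$ are pairwise disjoint.

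Suppose that a vertex $v$ sends a wrong edge to every $U^0_\tau$. Taking $\cM'=\cM$ and $P=\{v\}$, we find $2q+1>2^k$ distinct points in $Q_k$, which is absurd. So we can assign each vertex of $G$ to some $\tau$ for which it sends no wrong edge to $U_\tau^0$. Let $W_\tau$ be the set of vertices assigned to $\tau$, and put $U_\tau=U^0_\tau\cap W_\tau$. Then (b) holds.

For $\sigma\ne\tau$ we have $|W_\sigma\cap V_\tau|<m$. Otherwise this set would send to $U^0_\sigma$ an edge with a color in $D(\tau,\sigma)$, and such an edge is wrong. Hence
$$|U_\tau|\ge(1-\gamma)n-(k-1)m-(q-1)m\ge(1-3q\gamma)n .$$
It follows that $|W_\tau|\le N-(q-1)(1-3q\gamma)n\le(1+\beta)n$, which proves (a).

Finally, let $v,w$ and $\tau$ be as in (c), and take $\cM'=\cM\setminus\{\tau\}$ and $P=\{v,w\}$. Having three wrong edges to choose from, we can make the vertices $u(v,\sigma)$ and $u(w,\sigma)$ distinct and outside $P$. We obtain a partition of $Q_k$ into $q-1$ edges and two points $x_v,x_w$.

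Let $e_1,\dots,e_k$ be the unit vectors of $\mathbb F_2^k$. Since $k\ge2$, the sum of all points of $Q_k$ is $0$. Computing this sum from our partition and from $\cM$, we get
$$x_v+x_w=\sum_{\sigma\ne\tau}e_{c(\sigma)}=e_{c(\tau)} .$$
The points $x_v$ and $x_w$ differ in the coordinate given by the color of $vw$. So this color is $c(\tau)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:bip} and~\ref{thm:random}}\label{sec:other}

Here the graphs $F_\tau$ may be sparse, and we replace the Chv\'atal--Erd\H{o}s theorem by a theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}. It gives an integer $C\ge2$ with the following property. A graph on $n\ge3$ vertices is Hamiltonian if it is $n/(2C)$-joined and every set $S$ of fewer than $n/(2C)$ vertices has at least $C|S|$ neighbors outside $S$.

Let $N[S]$ denote $S$ together with its neighbors. The deletion argument in the next proof follows Friedman and Pippenger~\cite{FP}.

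\begin{lemma}\label{l:Z}
Let $m$ be an integer with $1\le m\le n/(10C)$. Let $F$ be an $m$-joined graph with at least $n$ vertices and no $C_n$. Then there is a set $Z$ with $|Z|\ge|V(F)|-n+1$ and $|N[Z]|\le(C+1)m$.
\end{lemma}

\begin{proof}
The function $f(S)=|N[S]|-(C+1)|S|$ is submodular. In any induced subgraph of $F$ with at least $n$ vertices, a set with $m\le|S|\le n/(2C)$ has $|N[S]|>n-m$, and hence $f(S)>0$.

Let $Z$ be a maximal set with $|Z|\le2m$ and $f(Z)\le0$ in $F$. Then $|Z|<m$, and so $|N[Z]|\le(C+1)m$. Suppose that $F-Z$ has at least $n$ vertices. By the maximality of $Z$ and the previous paragraph, in $F-Z$ we have $f(S)\ge0$ whenever $|S|\le n/(2C)$.

We can keep this property while deleting vertices one at a time until $n$ remain. Call a set $S$ with $|S|\le n/(2C)$ tight if $f(S)=0$. Tight sets have fewer than $m$ elements, so by submodularity the union of two tight sets is tight. Thus there is a tight set $S_0$ containing all the others, and $|N[S_0]|<n$. Deleting a vertex outside $N[S_0]$ does not affect tight sets, and lowers other values of $f$ by at most one.

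The final graph is Hamiltonian by~\cite{DMMPS}, so $F$ contains $C_n$. This contradiction shows that $|Z|\ge|V(F)|-n+1$.
\end{proof}

\begin{lemma}\label{l:holes}
For every $\alpha>0$ there is $0<\eta\le\alpha$ such that the following holds for large odd $n$. Let $G\not\to(C_n)_k$ be an $\eta n$-joined graph on $N$ vertices, $|N-qn|\le\eta n$. Then $G$ has disjoint, possibly empty, sets $Z_1,\dots,Z_q,Y_1,\dots,Y_q$ such that $|Y_j|\ge(1-\alpha)n$, there is no edge between $Z_j$ and $Y_j$, and $\sum_j|Z_j|\ge N-q(n-1)$.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{l:stab} and~\ref{l:exact} with a small $\gamma$. If $|W_\tau|<n$, put $Z_\tau=\emptyset$. Otherwise, by \eqref{eq:F}, we can apply Lemma~\ref{l:Z} to $F_\tau$ with $m=\lceil3\beta n\rceil$ to get $Z_\tau$. Let $Y_\tau$ be $U_\tau$ without $Z_\tau$ and its neighbors in $F_\tau$. By Lemma~\ref{l:exact}(b), $G$ has no edge between $Z_\tau$ and $Y_\tau$. Moreover $|Y_\tau|\ge(1-\beta)n-(C+1)m\ge(1-\alpha)n$, and $|Z_\tau|\ge|W_\tau|-(n-1)$ for every $\tau$.
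\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
For the lower bound take $q$ parts of size $n+b-2$. In each of them give color $k+1$ to a spanning copy of $K_{n-1,b-1}$. This color contains no $H$, since $H$ is connected and both its classes have at least $b$ vertices. The remaining edges can be colored by Fact~\ref{f:lower}.

For the upper bound, let $\eta'$ be given by Lemma~\ref{l:holes} for $\alpha=1/2$, and put $\eta=\eta'/q$. Suppose that the complete graph on $q(n+b-2)+1$ vertices is colored with no $C_n$ in colors $1,\dots,k$ and no $H$ in color $k+1$. The graph $G$ formed by the first $k$ colors is $\eta n$-joined. Lemma~\ref{l:holes} gives $\sum_j|Z_j|\ge q(b-1)+1$, so $|Z_j|\ge b$ for some $j$. All edges between $Z_j$ and $Y_j$ have color $k+1$, and they contain a copy of $H$, a contradiction.
\end{proof}

The constant in Theorem~\ref{thm:random} comes from the following inequality.

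\begin{fact}\label{f:ineq}
If $\pi_1,\dots,\pi_q\in[0,1]$ satisfy $\prod_{j\in J}(1-\pi_j)\le1-|J|/q$ for every $J\subseteq\{1,\dots,q\}$, then $\prod_j\pi_j\ge1/q!$.
\end{fact}

\begin{proof}
Let $\pi_1\le\dots\le\pi_q$, and let $l$ be the number of $j$ with $\pi_j<1$. The assumption gives $\pi_1>0$ and $l<q$. For $j\le l$ put
$$u_j=-\ln(1-\pi_j)\quad\text{and}\quad u_j^*=\ln\frac{q-j+1}{q-j}.$$
Then $\sum_{j\le i}(u_j-u_j^*)\ge0$ for all $i\le l$. The function $\phi(u)=\ln(1-e^{-u})$ is increasing and concave, so the numbers $\phi'(u_j)$ are positive and nonincreasing in $j$. Summation by parts gives
$$\sum_{j\le l}\big(\phi(u_j)-\phi(u^*_j)\big)\ge\sum_{j\le l}\phi'(u_j)(u_j-u_j^*)\ge0 .$$
Since $\phi(u_j)=\ln\pi_j$ and $\phi(u_j^*)=-\ln(q-j+1)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
(i) By Fact~\ref{f:ineq} and compactness there is $\alpha>0$ with the following property. Whenever $\pi_1,\dots,\pi_q\in[0,1]$ and $\prod_j\pi_j\le(q!)^{-1-\eps}$, some set $J$ satisfies
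\begin{equation}\label{eq:J}
\prod_{j\in J}(1-\pi_j)>1-\frac{|J|}q+3\alpha .
\end{equation}
Take $\eta$ from Lemma~\ref{l:holes} and let $C_0$ be large. By monotonicity we may assume that $N=q(n-1)+t$, where $t=\lceil(1+\eps)\ln(q!)/p\rceil=O(n/C_0)$.

The graph $G=G(N,p)$ fails to be $\eta n$-joined with probability at most $4^Ne^{-p\eta^2n^2}=o(1)$. Next, consider disjoint sets $Z_1,\dots,Z_q$ of total size $t$, and put $\pi_j=(1-p)^{|Z_j|}$. For a given $J$, a vertex outside these sets has a neighbor in every $Z_j$, $j\in J$, with probability $\prod_{j\in J}(1-\pi_j)$, independently of other such vertices. By Hoeffding's inequality, there are at least
$$\Big(\prod_{j\in J}(1-\pi_j)-\alpha\Big)N$$
vertices with this property, except with probability $e^{-\alpha^2N/2}$. The number of choices of the sets $Z_j$ and of $J$ is at most $2^qq^t\binom Nt\le e^{\alpha^2N/4}$. So a.a.s.\ the bound holds for all choices.

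Suppose that $G$ has both properties and $G\not\to(C_n)_k$. Take the sets from Lemma~\ref{l:holes}, and shrink the sets $Z_j$ to total size $t$. Then $\prod_j\pi_j\le e^{-pt}\le(q!)^{-1-\eps}$, so \eqref{eq:J} holds for some $J$. The vertices counted above avoid all sets $Y_j$ with $j\in J$. Hence
$$\prod_{j\in J}(1-\pi_j)\le1-\frac{|J|(1-\alpha)n}{N}+\alpha\le1-\frac{|J|}q+3\alpha ,$$
a contradiction.

(ii) For $1\le j<q$ put $z_j=\lceil(1-\eps)\ln(q-j+1)/p\rceil$. By monotonicity we may take $N=q(n-1)+\sum_jz_j$. If $C_0$ is large, then $z_j<n$ and $(1-p)^{z_j}\ge2^{\eps/2}/(q-j+1)$.

Fix disjoint sets $Z_j$ of sizes $z_j$. We distribute the other vertices among sets $Y_1,\dots,Y_q$ of size $n-1$. At step $j<q$ there are $(q-j+1)(n-1)$ vertices left, and we expose their edges to $Z_j$. The number of those with no neighbor in $Z_j$ is binomial with mean at least $2^{\eps/2}(n-1)$. So a.a.s.\ we can choose $n-1$ of them as $Y_j$. The last $n-1$ vertices form $Y_q$. None of the parts $Y_1\cup Z_1,\dots,Y_{q-1}\cup Z_{q-1},Y_q$ contains $C_n$, and Fact~\ref{f:lower} completes the proof.
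\end{proof}

\end{document}
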